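\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\TT}{\mathbb{T}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\iB}{\mathcal{B}}
\newcommand{\iF}{\mathcal{F}}
\newcommand{\iG}{\mathcal{G}}
\newcommand{\iH}{\mathcal{H}}
\newcommand{\iP}{\mathcal{P}}
\newcommand{\iS}{\mathcal{S}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
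\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Chains in the higher Baire classes\\ and ranks of filters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The class of a linear order is the least $\al$ for which it is isomorphic
to a pointwise ordered chain of Baire class $\al$ functions. Under $CH$
every chain of Borel functions has class at most $2$. We show that this
collapse is not a theorem of $ZFC$: consistently, each Baire class contains
a chain whose order type occurs in no lower class.

We also show that, assuming $CH$, \emph{every} linear order of size $\om_2$
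can be given \emph{any} countable class $\ga\ge2$ by a cardinal preserving
forcing. In particular, the first Baire class containing an increasing
$\om_2$-sequence can be any class from the second on. The main tool is a
lemma that turns a generic chain of Baire class $\be$ functions into a
$\Delta^0_{\be+1}$ set separating a filter from its dual ideal.
\end{abstract}

\insert\footins{\footnotesize{MSC codes: Primary 26A21, 03E35; Secondary
03E15, 03E04, 06A05}}
\insert\footins{\footnotesize{Key Words: Baire hierarchy, pointwise ordering,
linear order, forcing, rank of a filter, ascent path}}

\section*{Introduction}

\begin{definition}
For $\al<\om_1$ let $\iB_\al(\RR)$ be the set of real functions of Baire
class $\al$, and let $\iB_{\om_1}(\RR)$ be the set of Borel functions. Put
$f<g$ if $f\ne g$ and $f\le g$ everywhere. For a linear order $\LL$ we write
$\LL\emb\iB_\al(\RR)$ if there is a strictly increasing map from $\LL$ to
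$\iB_\al(\RR)$. The least such $\al\le\om_1$ is called the \textbf{class} of
$\LL$ and is denoted by $\cl(\LL)$. If there is none, then $\cl(\LL)=\infty$.
\end{definition}

The orders of class $0$ are the suborders of $\RR$. In the 1970s Laczkovich
asked for a description of the orders of class at most $1$. Kuratowski
\cite[24.III.2']{Kur} had shown that $\om_1$ is not among them. Komj\'ath
\cite{Ko} excluded Souslin lines, while Elekes and Stepr\={a}ns \cite{ES}
proved that special Aronszajn lines have class $1$. Finally, Elekes and
Vidny\'anszky \cite{EV} solved the problem by exhibiting a simple universal
order for $\iB_1(\RR)$. Among the problems they left open is the following.

\begin{problem}\label{p:EV}
For $2\le\al\le\om_1$, describe the linear orders $\LL$ with
$\LL\emb\iB_\al(\RR)$.
\end{problem}

Every linear order of size at most $\om_1$ embeds into $\iP(\om)/\Fin$
\cite{Pa}, and the map $b\mapsto\{z\colon z\subseteq^*b\}$ turns a chain in
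$\iP(\om)/\Fin$ into a chain of $F_\sigma$ sets. Such orders therefore have
class at most $2$. So under $CH$ the answer to Problem \ref{p:EV} is
`$|\LL|\le2^\om$' for every $\al$, and by a theorem of Laver \cite{La} the
same answer is consistent with $\neg CH$. On the other hand, in the Cohen
model there is no increasing $\om_2$-sequence of Borel functions; see
\cite{Kun}, \cite{Ko} and \cite{EK}.

None of these results distinguishes between the classes above the first.
The constructions produce functions of class $2$, and the obstructions apply
to all Borel functions at once. As far as we know, no order with
$2<\cl(\LL)<\infty$ has been found in any model. This leaves a basic point of
Problem \ref{p:EV} undecided.

\begin{question}\label{q:strict}
Do the classes $\iB_\al(\RR)$, $2\le\al\le\om_1$, necessarily contain chains
of the same order types?
\end{question}

The classical test case is $\om_2$. Komj\'ath \cite{Ko} showed that both
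$\cl(\om_2)=2$ and $\cl(\om_2)=\infty$ are consistent.

\begin{question}\label{q:om2}
What other values can $\cl(\om_2)$ take? More generally, what can the class
of a given linear order of size $\om_2$ be?
\end{question}

We answer both questions. Section \ref{s:ML} contains the lemma behind all
our lower bounds, and Section \ref{s:filters} supplies the filters to which
it is applied. In Section \ref{s:strict} we answer Question \ref{q:strict} in
the negative: it is consistent that every $\al\le\om_1$ is the class of some
linear order (Theorem \ref{t:strict}). In Section \ref{s:om2} we prove that
under $CH$, for every linear order $\LL$ of size $\om_2$ and every
$2\le\ga<\om_1$, some cardinal preserving extension satisfies $\cl(\LL)=\ga$
(Theorem \ref{t:om2}). Under $GCH$ a single extension does this for all
ground model orders of size $\om_2$. Thus the answer to Problem \ref{p:EV}
can depend on $\al$ at every level, and over a model of $CH$ no property of
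an order of size $\om_2$ that is preserved by such extensions can determine
its class. We do not offer a $ZFC$ characterisation, and Section
\ref{s:open} lists some questions that remain.

The closest earlier results of this form concern other hierarchies. Miller
\cite{Mi} controlled the lengths of Borel hierarchies on sets of reals and of
the hierarchy generated by abstract rectangles, and Larson, Miller,
Stepr\={a}ns and Weiss \cite{LMSW} controlled the least Baire class of a
universal function. The known obstruction to $\om_2$-chains also goes through
rectangles \cite{Kun,EK}. It is of no use in our models for Question
\ref{q:om2}, where the order relation is a relatively $F_\sigma$ relation on
a set of reals (Corollary \ref{c:X}). We use instead that the inequality
between two functions holds at \emph{every} real, in every forcing extension,
and that it is transitive. Several ingredients are standard: Kunen's method
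of isomorphic names \cite{Kun}, a forcing of the type used in
\cite{He,La,Fa}, the computation behind Vaught transforms \cite{Va}, and the
filters of Kat\v{e}tov \cite{Ka} and of Debs and Saint Raymond \cite{DS}.

We refer to \cite{Je} for forcing and to \cite{Ke} for descriptive set
theory. Pointclasses are boldface. A function is in $\iB_\be(\RR)$ iff it is
$\Sigma^0_{\be+1}$-measurable \cite[24.3]{Ke}. The partial orders that occur
in arrays and trees below are strict, all filters are proper, and `almost
all' means `all but finitely many'. The filter of cofinite subsets of $\om$
is denoted by $\Fr$. For filters $\iF$ on $E$ and $\iH$ on $E'$, the filter
$\iF\otimes\iH$ consists of those $X\subseteq E\times E'$ whose sections
satisfy $\{t\colon X_t\in\iH\}\in\iF$. The ideal dual to $\iF$ is $\iF^*$.

\section{The main lemma}\label{s:ML}

We first describe a forcing that represents partial orders by eventual
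domination. It is important that the order to be respected may vary from
coordinate to coordinate.

\begin{definition}
An \textbf{array} on a set $u$ with index set $J$ is a family
$\bR=(R_{t,k})_{t\in J,\,k\in\om}$ of partial orders on $u$. It is
\textbf{constant} if $R_{t,k}=R_t$ does not depend on $k$. A
\textbf{restriction} of $\bR$ is obtained by shrinking $u$ and $J$. We write
$\bR\rest v$ if $u$ is replaced by $v$ and $J$ is kept.

A condition $s\in\PP(\bR)$ consists of a finite set $\supp(s)\subseteq J$
and, for each $t\in\supp(s)$, a finite set $F^s_t\subseteq u$, a number
$n^s_t\in\om$ and a function $s_t\colon F^s_t\times n^s_t\to\QQ$. We put
$s'\le s$ if $\supp(s')\supseteq\supp(s)$ and for every $t\in\supp(s)$ we
have $F^{s'}_t\supseteq F^s_t$, $n^{s'}_t\ge n^s_t$, $s'_t\supseteq s_t$, and
\[
s'_t(x,k)<s'_t(y,k)\quad\text{whenever } x,y\in F^s_t,\ \
x\,R_{t,k}\,y,\ \ n^s_t\le k<n^{s'}_t .
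\]
\end{definition}

The set of conditions depends only on $u$ and $J$. A generic filter yields a
family $a=(a_x)_{x\in u}$ with $a_x\in\QQ^{J\times\om}$, which we call
$\bR$-generic. The filter can be recovered from $a$. It consists of those $s$
that agree with $a$ and for which $x\mapsto a_x(t,k)$ is $R_{t,k}$-increasing
on $F^s_t$ whenever $t\in\supp(s)$ and $k\ge n^s_t$.

\begin{lemma}\label{l:basic}
Let $\bR$ be an array.
\begin{enumerate}[(1)]
\item\label{ccc} $\PP(\bR)$ is ccc.
\item\label{complete} If $\bR'$ is a restriction of $\bR$, then $\PP(\bR')$
is a complete suborder of $\PP(\bR)$.
\item\label{repr} If $\bR$ is constant and $a$ is $\bR$-generic, then
$x\,R_t\,y$ iff $a_x(t,k)<a_y(t,k)$ for almost all $k$.
\item\label{almost} Let $\bR'$ be an array with the same $u$ and $J$, such
that for each $t$ we have $R'_{t,k}=R_{t,k}$ for almost all $k$. Then every
$\bR$-generic family is $\bR'$-generic.
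\item\label{hom} A statement about ground model objects that is forced by
some condition of $\PP(\bR)$ is forced by all conditions.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{ccc}) By the $\Delta$-system lemma, among uncountably many conditions
there are two that have the same numbers $n_t$ on their common support and
agree where both are defined. Their union extends both.

(\ref{complete}) Let $s'$ be obtained from $s\in\PP(\bR)$ by deleting the
indices and points that do not occur in $\bR'$. The map $s\mapsto s'$
preserves the order, so it suffices to show that every $s''\le s'$ in
$\PP(\bR')$ is compatible with $s$. For this we have to supply values at the
places $(x,k)$ where $x\in F^s_t$ is a deleted point and
$n^s_t\le k<n^{s''}_t$. This is possible, since an increasing map from a
subset of a finite partial order into $\QQ$ extends to an increasing map on
the whole order.

(\ref{repr}) This is a density argument. If $x\ne y$ and $x\,R_t\,y$ fails,
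use a linear extension of $R_t\rest F^s_t$ in which $y$ precedes $x$.

(\ref{almost}) Choose $k_t$ with $R'_{t,k}=R_{t,k}$ for $k\ge k_t$. The
conditions with $n^s_t\ge k_t$ for all $t\in\supp(s)$ are dense in both
forcings, and the two orderings agree on them.

(\ref{hom}) If a generic family is changed at finitely many places
$(x,t,k)$, it remains generic. Indeed, exchanging the old and the new values
at these places is an automorphism of the dense set of conditions defined at
all of them. For any $s$, finitely many changes put $s$ into the associated
filter, and they do not affect the generic extension.
\end{proof}

Next we fix a coding of functions. Let $1\le\be<\om_1$, and let
$U\subseteq2^\om\times\RR$ be a universal $\Sigma^0_{\be+1}$ set. A
\textbf{$\be$-code} for $f\in\iB_\be(\RR)$ is a family
$c=(c^+_\rho,c^-_\rho)_{\rho\in\QQ}$ of elements of $2^\om$ such that the
sections of $U$ at $c^+_\rho$ and $c^-_\rho$ are $\{f>\rho\}$ and
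$\{f<\rho\}$. We regard $c$ as a real and denote it by the same letter as the
function. Being a $\be$-code is a $\Pi^1_1$ property. For codes, $f\le g$ is
$\Pi^1_1$ and $f\ne g$ is $\Sigma^1_1$. Hence all of these, as well as $f<g$,
are absolute between a model and its forcing extensions. Names for reals will
always be nice names, given by countably many maximal antichains.

\begin{lemma}\label{l:down}
Let $W$ be a forcing extension of $V$, let $\bR\in W$ be an array, and let
$\bR'\in V$ be a restriction of it. Let $\dot f,\dot g\in V$ be
$\PP(\bR')$-names. If $\PP(\bR)$ forces over $W$ that $\dot f$ is a
$\be$-code, or that $\dot f,\dot g$ are $\be$-codes with $\dot f<\dot g$,
then $\PP(\bR')$ forces the same over $V$.
\end{lemma}

\begin{proof}
Given $s\in\PP(\bR')$, take a $\PP(\bR)$-generic filter over $W$ containing
$s$. Its trace on $\PP(\bR')$ is generic over $V$, and by absoluteness the
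statement holds in the corresponding extension of $V$. So $s$ does not force
its negation.
\end{proof}

Suppose that two partial orders, on sets $A$ and $A'$, agree on
$r=A\cap A'$. Their \textbf{free amalgam} is the transitive closure of their
union. It is a partial order inducing the given ones, in which a point of
$A\setminus r$ and a point of $A'\setminus r$ are comparable iff some point
of $r$ lies between them. In particular, for $r\subseteq B\subseteq A$ its
restriction to $B\cup A'$ is the free amalgam of the orders on $B$ and $A'$.

\begin{definition}
A filter $\iG$ on a countable set $D$ is \textbf{$\be$-separable} if there is
a $\Delta^0_{\be+1}$ set $Z\subseteq\iP(D)$ with $\iG\subseteq Z$ and
$\iG^*\cap Z=\emptyset$.
\end{definition}

\begin{mainlemma}\label{ML}
Let $1\le\be<\om_1$, let $E\subseteq J$ be countable sets, and let $\iF$ be a
filter on $E$. Let $u_0,\dots,u_5$ be countable sets, any two of which meet
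in the same set $r$. Let $\bR=(R_t)_{t\in J}$ be a constant array on their
union, and let $\dot f_i$ be a $\PP(\bR\rest u_i)$-name for a $\be$-code. For
$i<5$ and $S\in\iF$, let $\bR^S_i$ be obtained from
$\bR\rest(u_i\cup u_{i+1})$ by replacing $R_t$, for each $t\in E\setminus S$,
with the free amalgam of $R_t\rest u_i$ and $R_t\rest u_{i+1}$. Assume the
following.
\begin{enumerate}[(i)]
\item\label{iso} There is an isomorphism $\pi$ of $\bR\rest u_0$ onto
$\bR\rest u_5$ that fixes $r$ pointwise and carries $\dot f_0$ to $\dot f_5$.
For $t\in J\setminus E$, the map $\pi\cup\id_{u_2\cup u_3}$ is also an
$R_t$-isomorphism.
\item\label{incr} $\PP(\bR^S_i)$ forces $\dot f_i<\dot f_{i+1}$ for all $i<5$
and $S\in\iF$.
\end{enumerate}
Then $\iF\otimes\Fr$ is $\be$-separable.
\end{mainlemma}

\begin{proof}
The blocks $u_2$ and $u_3$ will provide a point at which we evaluate
$\dot f_5$. A parameter $w$ will decide, at each coordinate separately,
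whether $u_5$ keeps its own position or takes that of $u_0$. The blocks $u_1$
and $u_4$ serve to interpolate.

Put $v=u_2\cup u_3$. By (\ref{incr}) with $i=2$ and $S=E$, there are
$\PP(\bR\rest v)$-names $\dot b$ for a real and $\dot\rho_0,\dot\rho_1$ for
rationals such that it is forced that
\begin{equation}\label{e:wit}
\dot f_2(\dot b)<\dot\rho_0<\dot\rho_1<\dot f_3(\dot b).
\end{equation}
For $t\in J$ define two partial orders on $v\cup u_5$. Let
$R^+_t=R_t\rest(v\cup u_5)$, and let $R^-_t$ be the image of
$R_t\rest(v\cup u_0)$ under $\pi\cup\id_v$. By (\ref{iso}), both agree with
$R_t$ on $v$ and on $u_5$, and they coincide if $t\notin E$. For
$w\subseteq E\times\om$ define an array $\bR^w$ on $v\cup u_5$ by
\[
R^w_{t,k}=\begin{cases}R^+_t&\text{if }(t,k)\in w,\\
R^-_t&\text{otherwise.}\end{cases}
\]
Write $\le_w$ and $\Vdash_w$ for the ordering and the forcing relation of
$\PP(\bR^w)$. These forcings all have the same countable set of conditions.
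By Lemma \ref{l:basic}(\ref{complete}), each contains $\PP(\bR\rest v)$ and
$\PP(\bR\rest u_5)$ as complete suborders. So for every $w$ it is forced that
$\dot f_5$ is a $\be$-code and that (\ref{e:wit}) holds.

\begin{claim}\label{c:mono}
If $w\in\iF\otimes\Fr$, then $\Vdash_w\dot f_3<\dot f_5$. If
$w\in(\iF\otimes\Fr)^*$, then $\Vdash_w\dot f_5<\dot f_2$.
\end{claim}

Let $w\in\iF\otimes\Fr$, and let $S\in\iF$ be the set of those $t$ for which
$w_t$ is cofinite. Define an array $\bT$ on $v\cup u_4\cup u_5$ as follows.
If $t\notin E$, or if $t\in S$ and $(t,k)\in w$, let $T_{t,k}$ be the
restriction of $R_t$. In all other cases let $T_{t,k}$ be the free amalgam of
$R^w_{t,k}$ and $R_t\rest u_4$.

Then $\bT\rest(v\cup u_5)=\bR^w$. Let $i\in\{3,4\}$. On $u_i\cup u_{i+1}$ the
order $T_{t,k}$ is the free amalgam for all $k$ if $t\in E\setminus S$, and
it is $R_t$ for almost all $k$ otherwise. By Lemma
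\ref{l:basic}(\ref{complete}) and (\ref{almost}), the restriction of a
$\bT$-generic family $a$ to $u_i\cup u_{i+1}$ is therefore
$\bR^S_i$-generic. Also, $\bT\rest u_j=\bR\rest u_j$ for $j=3,4,5$, so the
value of $\dot f_j$ depends only on $a\rest u_j$, whichever of these forcings
we use. By (\ref{incr}) and absoluteness, $\PP(\bT)$ forces
$\dot f_3<\dot f_4<\dot f_5$. Lemma \ref{l:down} gives
$\Vdash_w\dot f_3<\dot f_5$.

Now let $w\in(\iF\otimes\Fr)^*$. The map $\pi^{-1}\cup\id_v$ carries
$\dot f_5$ to $\dot f_0$. It carries $\bR^w$ to an array on $v\cup u_0$ that
agrees with $\bR$ on $v$ and on $u_0$, and whose entry at $(t,k)$ is the
restriction of $R_t$ whenever $(t,k)\notin w$. Repeat the argument with the
complement of $w$, inserting $u_1$ instead of $u_4$. This yields
$\dot f_0<\dot f_1<\dot f_2$, and the claim follows.

\medskip
Consider the name $\dot y=(\dot f_5,(\dot b,\dot\rho_0,\dot\rho_1))$ for a
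point of the Polish space $Y=2^\om\times(\RR\times\QQ^2)$, where $\QQ$ is
discrete.

\begin{claim}\label{c:compl}
If $s$ is a condition and $C\subseteq Y$ is $\Pi^0_\xi$, then
$\{w\colon s\Vdash_w\dot y\in C\}$ is a $\Pi^0_\xi$ subset of
$\iP(E\times\om)$.
\end{claim}

For fixed $s'$ and $s$, the set $\{w\colon s'\le_ws\}$ is clopen. Let $C$ be
closed. Call $s'$ bad if there is a basic open box $O\times O'$ disjoint from
$C$ such that $s'\rest u_5$ forces $\dot f_5\in O$ in $\PP(\bR\rest u_5)$ and
$s'\rest v$ forces $(\dot b,\dot\rho_0,\dot\rho_1)\in O'$ in
$\PP(\bR\rest v)$. Badness does not depend on $w$, and $s\Vdash_w\dot y\in C$
iff there is no bad $s'\le_ws$. This settles the case $\xi=1$. For $\xi>1$
write $Y\setminus C=\bigcup_nC_n$, where $C_n\in\Pi^0_{\xi_n}$ and
$\xi_n<\xi$. Then $s\Vdash_w\dot y\in C$ iff there are no $n$ and $s'\le_ws$
with $s'\Vdash_w\dot y\in C_n$. The claim follows by induction.

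\medskip
Finally, put
\[
Z^+=\{w\colon\exists s\ \,s\Vdash_w\dot f_5(\dot b)>\dot\rho_0\},\qquad
Z^-=\{w\colon\exists s\ \,s\Vdash_w\dot f_5(\dot b)<\dot\rho_1\}.
\]
By the choice of the codes, each of the two inequalities says that $\dot y$
lies in a fixed $\Sigma^0_{\be+1}$ set. Some condition forces $\dot y$ into a
countable union of $\Pi^0_\be$ sets iff some condition forces it into one of
them. So $Z^+$ and $Z^-$ are $\Sigma^0_{\be+1}$ by Claim \ref{c:compl}. They
cover $\iP(E\times\om)$, because $\dot f_5$ is always the code of a function
and $\dot\rho_0<\dot\rho_1$. By (\ref{e:wit}) and Claim \ref{c:mono}, $Z^-$
is disjoint from $\iF\otimes\Fr$ and $Z^+$ is disjoint from its dual. The
reduction property \cite[22.16]{Ke} gives a $\Delta^0_{\be+1}$ set
$Z\subseteq Z^+$ whose complement is contained in $Z^-$. This $Z$ is the
required separator.
\end{proof}

\section{Filters of prescribed rank}\label{s:filters}

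We need filters for which the lower bound coming from the Main Lemma is
attained. Iterated Fr\'echet filters \cite{Ka} and their inductive limits
\cite{DS} will do. Their separation properties are essentially known from
\cite{DS}. We include the proof, since we need separators of a special kind.

\begin{definition}
Let $\iG$ be a filter on $D$. A family $\iS\subseteq\iP(D)$ is
\textbf{$\iG$-stable} if $D\in\iS$, $\emptyset\notin\iS$, and $X'\in\iS$
whenever $X'\supseteq X\cap A$ for some $X\in\iS$ and $A\in\iG$.
\end{definition}

The filter $\iG$ is itself $\iG$-stable, and it is contained in every
$\iG$-stable family. If $\iS$ is $\iG$-stable, then so is
$\iS^\#=\{X\colon D\setminus X\notin\iS\}$.

\begin{theorem}\label{t:filters}
For every $2\le\al<\om_1$ there is a Borel filter $\iF_\al$ on a countable
set $E_\al$ such that $\iG_\al=\iF_\al\otimes\Fr$ has the following
properties.
\begin{enumerate}[(1)]
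\item\label{stable} There is a $\iG_\al$-stable $\Sigma^0_\al$ family.
\item\label{nonsep} $\iG_\al$ is not $\be$-separable for any $1\le\be<\al$.
\end{enumerate}
\end{theorem}

\begin{proof}
For filters $\iF$ on $E$ and $\iF'$ on $E'$, write $\iF\le_K\iF'$ if there is
a map $h\colon E'\to E$ with $h^{-1}(B)\in\iF'$ for all $B\in\iF$. This
relation is transitive, and it implies $\iF\otimes\Fr\le_K\iF'\otimes\Fr$. We
construct the filters so that $\iF_\be\le_K\iF_\al$ for $\be<\al$, and so
that $\iF_\al\in\Sigma^0_\xi$ for some $\xi<\al+\om$.

Let $\iF_2$ be the filter on a one-point set, and let
$\iF_{\al+1}=\Fr\otimes\iF_\al$. The projection witnesses
$\iF_\al\le_K\iF_{\al+1}$, and the Borel class goes up by at most two. Up to
the obvious identifications, $\iG_2=\Fr$ and $\iG_{\al+1}=\Fr\otimes\iG_\al$.

For a limit $\lambda$ choose $2\le\al_0<\al_1<\dots$ converging to $\lambda$
and maps $h_n\colon E_{\al_{n+1}}\to E_{\al_n}$ witnessing $\le_K$. For
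$n\ge m$ let $h_{n,m}\colon E_{\al_n}\to E_{\al_m}$ be the composite map. Put
$E_\lambda=\bigcup_n(\{n\}\times E_{\al_n})$, and for $B\subseteq E_{\al_m}$
put
\[
[B]_m=\{(n,e)\in E_\lambda\colon n\ge m,\ h_{n,m}(e)\in B\}.
\]
Since $[B]_m\supseteq[h_m^{-1}(B)]_{m+1}$, the sets $[B]_m$ with $m\in\om$
and $B\in\iF_{\al_m}$ form a base of a filter $\iF_\lambda$. The maps
$h_{n,m}$, $n\ge m$, together witness $\iF_{\al_m}\le_K\iF_\lambda$.
Moreover,
\[
A\in\iF_\lambda\iff\exists m\ \
\{e\in E_{\al_m}\colon[\{e\}]_m\subseteq A\}\in\iF_{\al_m}.
\]
The condition $[\{e\}]_m\subseteq A$ is closed in $A$, and $\iF_{\al_m}$ has
Borel class below $\lambda$. Hence $\iF_\lambda\in\Sigma^0_\lambda$.

(\ref{stable}) For $\al=2$ take $\Fr$. For a limit $\lambda$ take
$\iG_\lambda$. It is the preimage of $\iF_\lambda$ under the
$\Sigma^0_3$-measurable map $X\mapsto\{t\colon X_t\in\Fr\}$, so it is in
$\Sigma^0_{2+\lambda}=\Sigma^0_\lambda$. If $\iS\in\Sigma^0_\al$ is
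$\iG_\al$-stable, then $\iS^\#\in\Pi^0_\al$, and
$\{X\colon X_n\in\iS^\#\text{ for almost all }n\}$ is a
$\iG_{\al+1}$-stable $\Sigma^0_{\al+1}$ family.

(\ref{nonsep}) Say that a filter $\iG$ on $D$ captures $C\subseteq2^\om$ if
some continuous map $2^\om\to\iP(D)$ sends $C$ into $\iG$ and its complement
into $\iG^*$. We show by induction that $\iG_\al$ captures all
$\Delta^0_{\be+1}$ sets with $\be<\al$. Recall that for $\xi\ge1$ every
$\Delta^0_{\xi+1}$ subset of $2^\om$ is the pointwise limit of a sequence of
sets from $\bigcup_{\be<\xi}\Delta^0_{\be+1}$ \cite[22.17]{Ke}. With $\xi=1$
this gives the case $\al=2$, and with $\xi=\al$ it gives the step from $\al$
to $\al+1$. At limits use that capturing passes upwards along $\le_K$.

Suppose that $Z\in\Delta^0_{\be+1}$ separates $\iG_\al$ from its dual, where
$1\le\be<\al$. Then every $\Delta^0_{\be+1}$ subset of $2^\om$ is a
continuous preimage of $Z$. By the Hausdorff--Kuratowski theorem
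\cite[22.27]{Ke}, $Z$ lies in a difference class $D_\theta(\Sigma^0_\be)$
with $\theta<\om_1$. So this class coincides with $\Delta^0_{\be+1}$ on
$2^\om$. This is impossible, as it has a universal set \cite[22.26]{Ke} and
hence is not closed under complements.
\end{proof}

\begin{corollary}\label{c:upper}
Let $2\le\al<\om_1$ and let $(\LL,\lhd)$ be a linear order. Let $\bR$ be a
constant array on $\LL$ whose index set contains $E_\al$, and suppose that
$\{t\in E_\al\colon x\,R_t\,y\}\in\iF_\al$ whenever $x\lhd y$. Then
$\PP(\bR)$ forces that $\LL$ is isomorphic to a chain of characteristic
functions in $\iB_\al(\RR)$.
\end{corollary}

\begin{proof}
Let $\iS$ be a $\iG_\al$-stable $\Sigma^0_\al$ family. Stability is a
$\Pi^1_1$ statement about Borel codes, so it persists in the extension. Put
$D=E_\al\times\om$. By Lemma \ref{l:basic}(\ref{repr}), $x\lhd y$ implies
$\{j\in D\colon a_x(j)<a_y(j)\}\in\iG_\al$. Define
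\[
A_x=\bigl\{z\in\QQ^D\colon\{j\in D\colon z(j)<a_x(j)\}\in\iS\bigr\}.
\]
With $\QQ$ discrete, this is a $\Sigma^0_\al$ subset of $\QQ^D$. If
$x\lhd y$, then stability gives $A_x\subseteq A_y$ and
$a_x\rest D\in A_y\setminus A_x$. Identify $\QQ^D$ with the irrationals. As
$\al\ge2$, each $A_x$ becomes a $\Delta^0_{\al+1}$ subset of $\RR$.
\end{proof}

\begin{remark}
For definable embeddings we already have a $ZFC$ result. Order
$\QQ^{E_\al\times\om}$ by strict domination on a set in $\iG_\al$. The proof
above embeds this partial order into $\iB_\al(\RR)$. However, for
$1\le\be<\al$ there is no strictly increasing Borel map $c$ from it to the
$\be$-codes. Otherwise apply the Main Lemma with $u_i=\{i\}$, with every
$R_t$ the usual order of $\{0,\dots,5\}$, and with $\dot f_i=c(\dot a_i)$.
Assumption (\ref{incr}) holds by Shoenfield's absoluteness theorem.
\end{remark}

\section{Answer to Question \ref{q:strict}}\label{s:strict}

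\begin{theorem}\label{t:strict}
Assume $CH$. There is a cardinal preserving forcing extension in which
$2^\om=\om_2$ and every $\al\le\om_1$ is the class of some linear order.
\end{theorem}

Here and in the next section we use two forcing steps. The first is
$\sigma$-closed and adds a constant array $\bR$ on $\om_2$. The second is
$\PP(\bR)$.

Call a family of structures on countable sets $u_i\subseteq\om_2$
\textbf{aligned} if the following hold. We have $u_i=r\cup d_i$, where each
$d_i$ is nonempty and lies entirely above $r$. Of any two of the sets $d_i$,
one lies entirely below the other. The increasing bijections between the sets
$u_i$ are isomorphisms. Note that these bijections fix $r$ pointwise.

\begin{lemma}\label{l:align}
Assume $CH$. For $\xi<\om_2$ consider a structure on a countable set
$u_\xi\subseteq\om_2$ with $\sup u_\xi\ge\xi$, which becomes hereditarily
countable when $u_\xi$ is replaced by its order type. Then $\om_2$ many of
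these structures form an aligned family.
\end{lemma}

\begin{proof}
There are only $\om_1$ isomorphism types, so we may assume that there is just
one. By $CH$ we may also assume that the sets $u_\xi$ form a $\Delta$-system
with root $r$. The sets $u_\xi\setminus r$ are pairwise disjoint, so at most
$\om_1$ of them meet any given bounded subset of $\om_2$. Now choose the
subfamily by recursion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:strict}]
We may assume that the sets $E_\al$ are pairwise disjoint and hereditarily
countable. Put $E_K=\bigcup_{\al\in K}E_\al$. A condition $p\in\SS$ consists
of countable sets $u^p\subseteq\om_2$ and $K^p\subseteq\om_1\setminus2$ and a
constant array $\bR^p$ on $u^p$ with index set $E_{K^p}$. We require that for
all $\al\in K^p$ and distinct $x,y\in u^p$,
\[
\{t\in E_\al\colon x\,R^p_t\,y\}\in\iF_\al\quad\text{or}\quad
\{t\in E_\al\colon y\,R^p_t\,x\}\in\iF_\al .
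\]
Put $q\le p$ if $\bR^p$ is a restriction of $\bR^q$. This forcing is
$\sigma$-closed. Any ordinal can be added to $u^p$ by putting it on top in
all the orders. Any $\al$ can be added to $K^p$ by using the order of the
ordinals for every $t\in E_\al$.

Let $p_0,\dots,p_n$ be aligned conditions, all with the same set $K$. For
each $\al\in K$ choose a linear order $\prec_\al$ of $\{0,\dots,n\}$. Let
$\sigma\colon\bigcup_iu^{p_i}\to u^{p_0}$ be the union of the increasing
bijections. For $t\in E_\al$ put $x\,R_t\,y$ iff
\begin{equation}\label{e:twin}
\sigma(x)\,R^{p_0}_t\,\sigma(y),\quad\text{or}\quad
\sigma(x)=\sigma(y),\ x\in d_i,\ y\in d_j\text{ and }i\prec_\al j .
\end{equation}
In other words, each point of $d_0$ is replaced by a chain of its copies. The
result is a condition extending every $p_i$. Together with Lemma
\ref{l:align}, this shows that $\SS$ is $\om_2$-cc.

The generic filter for $\SS$ gives an array $\bR$ on $\om_2$, and we force
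with $\PP(\bR)$. Cardinals are preserved. As $\PP(\bR)$ is a ccc forcing of
size $\om_2$ in a model of $CH$, we end up with $2^\om\le\om_2$. For
$2\le\al<\om_1$ let $\LL_\al=(\om_2,\lhd_\al)$, where
\[
x\lhd_\al y\iff\{t\in E_\al\colon x\,R_t\,y\}\in\iF_\al .
\]
This is a linear order, and $\cl(\LL_\al)\le\al$ by Corollary \ref{c:upper}.
In particular $2^\om=\om_2$.

Suppose that $\LL_\al\emb\iB_\be(\RR)$ in the final model, where
$1\le\be<\al$. By Lemma \ref{l:basic}(\ref{hom}), there are $p^*\in\SS$ and
names $\dot g_\xi$ such that $p^*$ forces that $\PP(\bR)$ forces
$(\dot g_\xi)_{\xi<\om_2}$ to be a family of $\be$-codes increasing along
$\lhd_\al$. A nice $\PP(\bR)$-name for a real is a countable set of ground
model objects. By $\sigma$-closure, for each $\xi$ we can thus find
$p_\xi\le p^*$ with $\xi\in u^{p_\xi}$ and $\al\in K^{p_\xi}$, and a
$\PP(\bR^{p_\xi})$-name $\tau_\xi\in V$, such that $p_\xi$ forces
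$\dot g_\xi=\tau_\xi$.

By Lemma \ref{l:align} there are distinct $\xi_0,\dots,\xi_5$ for which the
structures $(p_{\xi_i},\xi_i,\tau_{\xi_i})$ are aligned. They have the same
set $K$, and $\xi_i\in d_i$. Let $q$ be the common extension given by
(\ref{e:twin}), where $\prec_\al$ is the usual order of $\{0,\dots,5\}$,
while for every other $\al'\in K$ the order $\prec_{\al'}$ puts $2$ and $3$
before $0$ and $5$.

In $V$, apply the Main Lemma to the array $\bR^q$, with $E=E_\al$, $J=E_K$,
$\iF=\iF_\al$, $u_i=u^{p_{\xi_i}}$ and $\dot f_i=\tau_{\xi_i}$. By Lemma
\ref{l:down}, these are names for $\be$-codes. Assumption (\ref{iso}) follows
from alignment and the choice of the orders $\prec_{\al'}$. For
(\ref{incr}), let $i<5$ and $S\in\iF_\al$. The array $(\bR^q)^S_i$ is itself
a condition of $\SS$, since within $E_\al$ it differs from $\bR^q$ only
outside $S$. It extends $p_{\xi_i}$ and $p_{\xi_{i+1}}$, and it forces
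$\xi_i\lhd_\al\xi_{i+1}$. So (\ref{incr}) follows from Lemma \ref{l:down}. We
conclude that $\iG_\al$ is $\be$-separable, contrary to Theorem
\ref{t:filters}. Hence $\cl(\LL_\al)=\al$.

The classes $0$ and $1$ are attained by $\RR$ and by any special Aronszajn
line \cite{ES}. For the class $\om_1$, consider the ordered sum of the orders
$\LL_\al$, $2\le\al<\om_1$. It embeds into no $\iB_\be(\RR)$ with
$\be<\om_1$. Choose a strictly increasing family $(C_{\al,i})$ of Borel sets
of reals indexed by the lexicographic product $\om_1\times2$. Let
$(A^\al_x)_{x\in\LL_\al}$ be the chain of Borel sets from Corollary
\ref{c:upper}. Then the sets
$(C_{\al,0}\times\RR)\cup(C_{\al,1}\times A^\al_x)$ form a chain of the
required type in $\RR^2$, which is Borel isomorphic to $\RR$.
\end{proof}

\section{Answer to Question \ref{q:om2}}\label{s:om2}

In the previous section the linear orders were added generically, so we could
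place the copies of a point in any order we liked. Now the order is given in
advance.

\begin{theorem}\label{t:om2}
Assume $CH$. Let $\LL$ be a linear order of size $\om_2$ and let
$2\le\ga<\om_1$. There is a cardinal preserving forcing extension in which
$2^\om=\om_2$, $\cl(\LL)=\ga$, and every ground model linear order of size
$\om_2$ has class at least $\ga$.
\end{theorem}

Assume $CH$, write $\LL=(\om_2,\lhd)$, and fix an arbitrary filter $\iF$ on a
countable set $E$. We first add a system of trees on $\om_2$ in which any two
ordinals are comparable $\iF$-often. Such systems are close relatives of
ascent paths and subadditive colourings; see \cite{LR}.

\begin{definition}
A condition $p\in\TT$ consists of a countable set $u^p\subseteq\om_2$ and
partial orders $<^p_t$ on $u^p$, for $t\in E$, with the following properties.
\begin{enumerate}[(a)]
\item Each $<^p_t$ is contained in the order of the ordinals, and the
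$<^p_t$-predecessors of any point form a chain.
\item If $x<y$ are in $u^p$, then $\{t\colon x<^p_ty\}\in\iF$.
\end{enumerate}
Put $q\le p$ if $u^q\supseteq u^p$ and $<^q_t$ induces $<^p_t$ for every $t$.
\end{definition}

\begin{lemma}\label{l:T}
\begin{enumerate}[(1)]
\item\label{add} For all $p\in\TT$ and $\xi<\om_2$ there is $q\le p$ with
$u^q=u^p\cup\{\xi\}$.
\item\label{amalg} Finitely many aligned conditions whose domains have
largest elements have a common extension.
\item\label{cc} $\TT$ is $\sigma$-closed and $\om_2$-cc.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{add}) We may assume that $\xi\notin u^p\ne\emptyset$. Suppose first
that $u^p$ has elements above $\xi$, and let $y$ be the least of them. Insert
$\xi$ immediately below $y$ in every tree; that is, put $z<_t\xi$ iff
$z<_ty$, and $\xi<_tz$ iff $y\le_tz$. Properties (a) and (b) are inherited.

Otherwise choose $m_0\le m_1\le\dots$ cofinal in $u^p$. Put $z<_t\xi$ iff
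there is $k$ with
\[
m_0\le_tm_1\le_t\dots\le_tm_k\quad\text{and}\quad z\le_tm_k .
\]
These points $z$ form a downward closed chain, which gives (a). If
$z\le m_k$, then the displayed relations hold for all $t$ in a finite
intersection of members of $\iF$, which gives (b).

(\ref{amalg}) Number the conditions so that $d_0,d_1,\dots$ are in increasing
order. Put $\delta_i=\min d_i$ and $m_i=\max d_i$. For each $t$ start with
the union of the given orders. If $\delta_0\le_tm_0$ fails, add nothing. If
it holds, add the relations
\[
x<_ty\quad\text{for } i<j,\ \ x\in d_i,\ \ y\in d_j,\ \ x\le_tm_i,\ \
\delta_j\le_ty .
\]
Let us check (a) in the second case. All the $\delta_i$ have the same set
$b\subseteq r$ of old predecessors. The set
$c_i=\{x\in d_i\colon x\le_tm_i\}$ is a chain with least element $\delta_i$.
If $y\in d_j$ and $\delta_j\le_ty$, then the new set of predecessors of $y$
is
\[
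b\cup c_0\cup\dots\cup c_{j-1}\cup\{z\in d_j\colon z<_ty\},
\]
which is a downward closed chain. For any other $y$, neither $y$ nor its
predecessors gain new predecessors. Thus $<_t$ is transitive and satisfies
(a). For $x\in d_i$, $y\in d_j$ and $i<j$, each of the relations
$\delta_0\le_tm_0$, $x\le_tm_i$ and $\delta_j\le_ty$ holds on a set in $\iF$.
This gives (b).

(\ref{cc}) The union of a decreasing $\om$-sequence of conditions is a
condition. The chain condition follows from (\ref{add}), (\ref{amalg}) and
Lemma \ref{l:align}.
\end{proof}

Let $(<_t)_{t\in E}$ be the generic trees on $\om_2$. We combine them with
the partition tree of $\LL$ in which each interval is split at its least
ordinal. For $x\ne y$, let $x\wedge y$ be the least ordinal in the closed
$\lhd$-interval with endpoints $x$ and $y$. Define
\begin{equation}\label{e:R}
x\,R_t\,y\iff x\lhd y,\ \ x\wedge y\le_tx\ \text{ and }\ x\wedge y\le_ty .
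\end{equation}
If $\LL$ is the ordinal $\om_2$, then $R_t$ is just $<_t$.

\begin{lemma}\label{l:R}
Each $R_t$ is a partial order, and $\{t\colon x\,R_t\,y\}\in\iF$ whenever
$x\lhd y$.
\end{lemma}

\begin{proof}
Let $x\,R_t\,y\,R_t\,z$. Then $x\wedge z$ is the smaller of the ordinals
$x\wedge y$ and $y\wedge z$. Both are $\le_ty$, so they are comparable in
$\le_t$, and $x\wedge z$ is $\le_t$ both of them. Hence $x\wedge z\le_tx$ and
$x\wedge z\le_tz$; that is, $x\,R_t\,z$. The second assertion follows from
(b), since $x\wedge y\le x,y$ as ordinals.
\end{proof}

Let $\bR=(R_t)_{t\in E}$. Our model is the extension by $\TT*\PP(\bR)$. As
before, cardinals are preserved and $2^\om\le\om_2$. Equality holds because
the reals $a_x$ are distinct.

Call $p\in\TT$ \textbf{good} if $u^p$ has a largest element and is closed
under $\wedge$. Closing a set under $\wedge$ keeps it countable and does not
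change its maximum. So the good conditions are dense by Lemma \ref{l:T}. A
good condition $p$ decides $\bR\rest u^p$, and we denote the value by
$\bR^p$.

\begin{lemma}\label{l:lower}
Let $\MM\in V$ be a linear order of size $\om_2$, and let
$1\le\be\le\om_1$. If $\MM\emb\iB_\be(\RR)$ in the extension by
$\TT*\PP(\bR)$, then in $V$ the filter $\iF\otimes\Fr$ is $\be'$-separable
for some countable $\be'$ with $1\le\be'\le\be$.
\end{lemma}

\begin{proof}
Let $\MM=(\om_2,<_\MM)$. By Lemma \ref{l:basic}(\ref{hom}), some $p^*\in\TT$
forces that $\PP(\bR)$ forces a family $(\dot g_\xi)_{\xi<\om_2}$ in
$\iB_\be(\RR)$ to increase along $<_\MM$. Since $\PP(\bR)$ is ccc and $\TT$
is $\sigma$-closed, for each $\xi$ there are a good $p_\xi\le p^*$ with
$\max u^{p_\xi}\ge\xi$, a countable $\be_\xi$ with $1\le\be_\xi\le\be$, and a
$\PP(\bR^{p_\xi})$-name $\tau_\xi\in V$, such that $p_\xi$ forces that
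$\tau_\xi$ is a name for a $\be_\xi$-code of $\dot g_\xi$.

By Lemma \ref{l:align} there are $\xi_0<_\MM\dots<_\MM\xi_5$ for which the
structures $(p_{\xi_i},\bR^{p_{\xi_i}},\tau_{\xi_i},\be_{\xi_i})$ are
aligned. Write $u_i=r\cup d_i$ for their domains and $\be'$ for the common
value of $\be_{\xi_i}$. By Lemma \ref{l:T}(\ref{amalg}) the six conditions
have a good common extension $q$. We apply the Main Lemma to
$\bR^q\rest\bigcup_iu_i$, with $J=E$ and $\dot f_i=\tau_{\xi_i}$. By Lemma
\ref{l:down} these are names for $\be'$-codes, and assumption (\ref{iso})
holds by alignment.

To verify (\ref{incr}), fix $S\in\iF$ and define $q_S$, with the same domain
as $q$, by
\[
<^{q_S}_t\ =\ \begin{cases}<^q_t&\text{if }t\in S,\\[2pt]
\bigcup_{i\le5}<^{p_{\xi_i}}_t&\text{if }t\notin S.\end{cases}
\]
So for $t\notin S$ the points outside $\bigcup_iu_i$ are comparable to
nothing. Property (a) holds because $r$ is a common initial segment of the
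sets $u_i$, on which the six orders agree. Property (b) holds because
$S\in\iF$. Thus $q_S$ is a good condition extending every $p_{\xi_i}$.

We compute $\bR^{q_S}$ on $u_i\cup u_{i+1}$. For $t\in S$ we have
$R^{q_S}_t=R^q_t$. Let $t\notin S$. On each $u_j$ we still have
$R^{q_S}_t=R^q_t$, because the conditions $p_{\xi_j}$ are good. Suppose that
$x\,R^{q_S}_t\,y$, where $x$ and $y$ lie in different sets $d_j$. Then
$z=x\wedge y$ is below or equal to both $x$ and $y$ in $<^{q_S}_t$, so
$z\in r$. Also $x\lhd z\lhd y$ and $x\wedge z=z\wedge y=z$. By (\ref{e:R}) we
obtain $x\,R^{q_S}_t\,z\,R^{q_S}_t\,y$. Hence on $u_i\cup u_{i+1}$ the order
$R^{q_S}_t$ is the free amalgam.

We have shown that $q_S$ forces $\bR\rest(u_i\cup u_{i+1})$ to be the array
$(\bR^q)^S_i$ of the Main Lemma. It also forces that $\PP(\bR)$ forces
$\tau_{\xi_i}<\tau_{\xi_{i+1}}$. Now (\ref{incr}) follows from Lemma
\ref{l:down}, and the Main Lemma completes the proof.
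\end{proof}

\begin{proof}[Proof of Theorem \ref{t:om2}]
Take $\iF=\iF_\ga$. Lemma \ref{l:R} and Corollary \ref{c:upper} give
$\cl(\LL)\le\ga$. By Lemma \ref{l:lower} and Theorem
\ref{t:filters}(\ref{nonsep}), no ground model linear order of size $\om_2$
embeds into $\iB_\be(\RR)$ for any $\be<\ga$.
\end{proof}

\begin{corollary}
For every $2\le\ga<\om_1$ it is consistent with $2^\om=\om_2$ that
$\cl(\om_2)=\ga$. If $2^\om=\om_1$ and $2^{\om_1}=\om_2$, then in a single
cardinal preserving extension all ground model linear orders of size $\om_2$
have class exactly $\ga$.
\end{corollary}

\begin{proof}
For the first statement take $\LL=\om_2$. For the second, the assumption
$2^{\om_1}=\om_2$ gives a saturated dense linear order of size $\om_2$. It
contains copies of all linear orders of that size, and we take it for $\LL$.
\end{proof}

This determines all the possible values of $\cl(\om_2)$. The value $\infty$
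occurs under $CH$, and the values $0$ and $1$ are excluded by Kuratowski's
theorem. The value $\om_1$ is excluded as well, since among $\om_2$ Borel
functions there are $\om_2$ that lie in one Baire class.

We close the section with two further consequences. Let $\Fin\times\Fin$ be
the ideal dual to $\Fr\otimes\Fr$.

\begin{corollary}
It is consistent that $\iP(\om\times\om)/(\Fin\times\Fin)$ contains a chain
of type $\om_2$, while $\iP(\om)/\Fin$ does not.
\end{corollary}

\begin{proof}
Take $\LL=\om_2$ and $\ga=3$, so that $\iF=\Fr$. A chain of type $\om_2$ in
$\iP(\om)/\Fin$ would give $\cl(\om_2)\le2$. Enumerate $\QQ$ as
$\{\rho_j\colon j\in\om\}$, identify $\{(k,j)\colon j\le k\}$ with $\om$, and
put
\[
b_x=\{(t,(k,j))\colon j\le k,\ \rho_j<a_x(t,k)\}.
\]
Let $x<_ty$. Then the $t^{\text{th}}$ section of $b_x\setminus b_y$ is
finite. That of $b_y\setminus b_x$ is infinite, since by genericity
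$a_x(t,k)<\rho_0<a_y(t,k)$ for infinitely many $k$. For $x<y$ this applies to
almost all $t$.
\end{proof}

Elekes and Kunen \cite{EK} showed that $\om_2$-chains of Borel sets on a
separable metric space can exist only if the order of $\om_2$ belongs to the
$\sigma$-algebra generated by the rectangles. On the real line this necessary
condition is far from sufficient.

\begin{corollary}\label{c:X}
In each of the models of this section there is a set $X\subseteq\RR$ such
that $\LL$ is isomorphic to a chain of Baire class $1$ functions on $X$.
Moreover, it is consistent that such an $X$ exists for $\LL=\om_2$, while
there is no increasing $\om_2$-sequence of Borel functions on $\RR$.
\end{corollary}

\begin{proof}
Let $X=\{a_x\colon x\in\om_2\}$, viewed as a set of irrationals. Every $R_t$
is contained in $\lhd$. So by Lemmas \ref{l:basic}(\ref{repr}) and \ref{l:R},
\[
x\lhd y\iff\exists t\ \ a_x(t,k)<a_y(t,k)\text{ for almost all }k,
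\]
which is an $F_\sigma$ condition on $(a_x,a_y)$. Hence
$\{a_x\colon x\lhd y\}$ and its complement in $X$ are both relatively
$F_\sigma$. The characteristic functions of these sets form the required
chain.

For the second statement let $\iF$ be a nonprincipal ultrafilter on $\om$. If
a Borel set $Z$ separated $\iF\otimes\Fr$ from its dual, then
$\iF=\{A\colon A\times\om\in Z\}$ would be Borel, which is impossible. So
Lemma \ref{l:lower} with $\be=\om_1$ gives $\cl(\om_2)=\infty$.
\end{proof}

\section{Open questions}\label{s:open}

Under $CH$ the hierarchy of linear orders stops at the second level, and in
the model of Theorem \ref{t:strict} it does not stop at all. We do not know
whether it can stop in between.

\begin{question}
Let $2<\ga<\om_1$. Is it consistent that some linear order has class $\ga$,
while every chain of Borel functions has class at most $\ga$?
\end{question}

Martin's Axiom implies that every linear order of size less than $2^\om$
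embeds into $\iP(\om)/\Fin$. So under this axiom only orders of size
continuum can distinguish the higher classes.

\begin{question}
Does Martin's Axiom, or the Proper Forcing Axiom, imply that every chain of
Borel functions has class at most $2$?
\end{question}

In a system of countably many trees on $\om_3$ satisfying (a) and (b), one of
the trees has a chain of length $\om_2$ below the ordinal $\om_2$. Our method
would then put $\om_2$ into $\iB_2(\RR)$, which suggests the following.

\begin{question}
Does $\cl(\om_3)<\infty$ imply $\cl(\om_2)=2$?
\end{question}

\end{document}
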